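\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{A short proof of Rosendal's theorem on groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\saa}{\Rightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Rosendal's characterisation of the actions on trees of completely metrisable or locally compact groups that have continuous amplitude. One lemma on subadditive functions serves for both classes of groups. It replaces the analysis of segments, half-lines and lines in the original proof, as well as the structure theory of locally compact groups. The same lemma shows that the base of a non-ascending HNN decomposition is always open, which supplies a step missing from the original argument.
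\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A complete or locally compact group topology forces certain infinite systems of equations to have solutions, whereas an action on a tree provides integer lengths that tend to forbid them. As a result, such actions often have continuity properties that were never assumed. The first result of this kind is due to R. M. Dudley \cite{dudley}: every homomorphism from a completely metrisable or locally compact group to a free group has open kernel. Here and below, topological groups are Hausdorff and no continuity is required of their actions.

For general actions on trees, C. Rosendal proved the following. Recall that the \emph{amplitude} of an isometry $g$ of a tree is $\|g\|=\min_x d(x,gx)$, where $x$ ranges over the vertices, and that $g$ is \emph{elliptic} when $\|g\|=0$.

\begin{thm}[C. Rosendal \cite{rosendal}]\label{equiv}
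Suppose $G$ is a completely metrisable or locally compact group. For each action of $G$ without inversion on a tree $X$, the following are equivalent.
\begin{enumerate}
\item Some end is fixed by $G$, or some vertex is fixed by an open subgroup.
\item The amplitude $\|\cdot\|\colon G\to\N$ is continuous.
\item The elliptic elements are comeagre in some non-empty open subset of $G$.
\item Some open subgroup of $G$ has only elliptic elements.
\end{enumerate}
Furthermore, all such actions of $G$ satisfy these conditions if and only if $A$, $B$ and $C$ are open in every non-trivial decomposition $G=A*_CB$.
\end{thm}

A decomposition is \emph{non-trivial} when $A\neq C\neq B$, and the last condition of the theorem is called \emph{property (OA)}.

Most of the work in \cite{rosendal}, which contains the only earlier proof known to us, goes into (3)$\saa$(4). There the fixed trees of generic elements are located through three successive lemmas, on finite segments, half-lines and lines. An invariant line remains as a separate case. It is handled by a dihedral version of Dudley's theorem when $G$ is completely metrisable. When $G$ is locally compact, it is handled by van Dantzig's theorem and R. Alperin's theorems on compact and connected groups \cite{alperin1,alperin2}.

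We argue instead with the following alternative, in which $X_g$ is the fixed tree or the axis of $g$. If $X_f$ meets $X_g$ for all $f,g$ near $1$, then the amplitude is subadditive near $1$, and Dudley's equations force it to vanish there. If not, then under (3) a somewhere comeagre set of elements fixes the bridge between a disjoint pair $X_f$, $X_g$, so this bridge has open stabiliser. Besides Baire's and Tychonoff's theorems, only textbook facts about trees are needed.

The same alternative reduces the last assertion of the theorem to the stabiliser of one edge. At this point we also have to add something. The argument in \cite{rosendal} applies property (OA) to decompositions of the subgroup $R$ generated by the elliptic elements. However, (OA) is assumed only for $G$, and the passage to the open, possibly proper, subgroup $R$ is not justified there. What is missing is the case of HNN extensions, which we settle in Proposition \ref{hnn}.

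Section \ref{trees} lists the facts about trees that we use. Theorem \ref{equiv} is proved in Section \ref{main}. In Section \ref{further}, we discuss related work and recover Rosendal's sufficient condition for property (OA).

\section{Actions on trees}\label{trees}
Everything in this section is standard; see \cite{serre,culler}. All isometries and actions are without inversion, and $G_x$ and $G_e$ denote stabilisers.

\subsection{Paths and subtrees}
An edge $e$ has an origin $o(e)$, a terminal vertex $t(e)$ and an inverse $\ov e$. We write $\ov p$ for the inverse of an edge path $p$, and $p\cdot p'$ for concatenation. A path is \emph{reduced} if no edge is immediately followed by its inverse. The \emph{geodesic} $[x,y]$ is the unique reduced path from $x$ to $y$. Two disjoint subtrees are joined by a unique shortest path, their \emph{bridge}, and every subtree meeting both contains it. We also have Helly's property \cite[I.6.5, Lemma 10]{serre}.
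\begin{enumerate}
\item[(T1)] Finitely many pairwise intersecting subtrees have a common vertex.
\end{enumerate}

\subsection{Single isometries}
For an isometry $g$, the set $X_g=\{x\mid d(x,gx)=\|g\|\}$ is a subtree. If $g$ is not elliptic, it is called \emph{hyperbolic}; then $X_g$ is a line, its \emph{axis}, which $g$ translates by $\|g\|$. In both cases $\|g^k\|=|k|\,\|g\|$ for $k\in\Z$. The next two facts are in \cite[\S1]{culler}.
\begin{enumerate}
\item[(T2)] If $y$ is the vertex of $X_g$ nearest to $x$, then $[x,gx]=[x,y]\cdot[y,gy]\cdot[gy,gx]$.
\item[(T3)] If $X_f\cap X_g=\emptyset$, then $fg$ is hyperbolic.
\end{enumerate}
By (T2), $d(x,gx)=\|g\|+2d(x,X_g)$. As $X_{g^2}\supseteq X_g$, with equality for hyperbolic $g$, we obtain for every vertex $x$ the formula \cite[(6.14)]{alperin-bass}
\begin{equation}\label{formula}
\|g\|=\max\{0,\;d(x,g^2x)-d(x,gx)\}.
\end{equation}

\subsection{Group actions}
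An \emph{end} is a class of half-lines, two being identified when they have a common tail. Each end is represented by exactly one half-line from any given vertex, and two distinct ends are joined by a unique line. For the following, see \cite[Proposition 3.4]{tits} and \cite[I.4.1, Theorems 6 and 7]{serre} respectively.
\begin{enumerate}
\item[(T4)] A group of elliptic isometries fixes a vertex or an end.
\item[(T5)] If every edge lies in $Ge\cup G\ov e$, and $o(e)$, $t(e)$ are in different orbits, then $G=G_{o(e)}*_{G_e}G_{t(e)}$. Every decomposition $G=A*_CB$ arises in this way from an action on a tree, its \emph{Bass--Serre tree}.
\end{enumerate}

\section{Actions of completely metrisable and locally compact groups}\label{main}
Throughout this section, $G$ is completely metrisable or locally compact.

\subsection{Subadditive functions}
The equations $y_n=g_ny_{n+1}^{k_n}$ used in the next proof are Dudley's \cite{dudley}. The point of our formulation is that subadditivity is required only near the identity.

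\begin{lemme}\label{key}
Let $\ell\colon G\to\N=\{0,1,2,\ldots\}$ satisfy $\ell(g^k)=|k|\,\ell(g)$ for all $g\in G$ and $k\in\Z$. Suppose there is $D\in\N$ such that
$$
\ell(fg)\leqslant\ell(f)+\ell(g)+D
$$
for all $f,g$ in a neighbourhood $W$ of $1$. Then $\ell$ vanishes on a neighbourhood of $1$.
\end{lemme}

\begin{proof}
Suppose not. Taking powers, we see that $\ell$ is unbounded on every neighbourhood of $1$. Let $V_0$ be a closed symmetric neighbourhood of $1$ with $V_0^2\subseteq W$, chosen compact if $G$ is locally compact. Since $g=(gz)z\inv$ and $z=g\inv(gz)$,
$$
\ell(gz)\geqslant|\ell(g)-\ell(z)|-D\qquad\text{for } g,z\in V_0.
$$
Given a neighbourhood $V_n\subseteq V_0$ of $1$, choose $g_n$ in its interior with $\ell(g_n)>D$, and put
$$
k_n=\ell(g_n)+D+2,\qquad w_n(y)=g_ny^{k_n}.
$$
Then choose a closed neighbourhood $V_{n+1}\subseteq V_0$ of $1$ so small that $y^{k_n}\in V_0$ and $w_n(y)\in V_n$ for all $y\in V_{n+1}$. For such $y$,
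$$
\ell(w_n(y))\geqslant|\ell(g_n)-k_n\ell(y)|-D>\ell(y).
$$
Indeed, the middle term is positive if $\ell(y)=0$, and is at least $2\ell(y)$ otherwise. It now suffices to find $y_n\in V_n$ with $y_n=w_n(y_{n+1})$ for all $n$, because $\ell(y_0)>\ell(y_1)>\cdots$ is impossible in $\N$.

If $G$ is locally compact, these equations define closed subsets of the compact space $\prod_nV_n$. Any finitely many have a common solution, since $w_n(V_{n+1})\subseteq V_n$. Hence they all do.

If $G$ has a compatible complete metric, we also require, when choosing $V_{n+1}$, that $w_m\circ\cdots\circ w_n(V_{n+1})$ have diameter at most $2^{-n}$ for each $m\leqslant n$. For fixed $m$, these subsets of $V_m$ decrease with $n$. So $y_m=\lim_nw_m\circ\cdots\circ w_n(1)$ exists in $V_m$, and $y_m=w_m(y_{m+1})$ by continuity.
\end{proof}

\begin{lemme}\label{meet}
Suppose $G$ acts on a tree $X$ and $X_f\cap X_g\neq\emptyset$ for all $f,g$ in a neighbourhood $W$ of $1$. Then some open subgroup of $G$ has only elliptic elements.
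\end{lemme}

\begin{proof}
For $f,g\in W$ and $x\in X_f\cap X_g$, we have
$$
\|fg\|\leqslant d(x,fgx)\leqslant d(x,fx)+d(x,gx)=\|f\|+\|g\|.
$$
By Lemma \ref{key}, some neighbourhood $V\subseteq W$ of $1$ consists of elliptic elements. By (T1), any finitely many of them fix a common vertex. So every element of the open subgroup generated by $V$ is elliptic.
\end{proof}

\subsection{HNN extensions}
The next proposition is needed only in the last line of the proof of Theorem \ref{equiv}; the equivalence of (1)--(4) does not depend on it. Its hypothesis describes the Bass--Serre tree of a non-ascending HNN extension. The function $q$ in its proof is a counting quasimorphism in the style of R. Brooks \cite{brooks}.

\begin{prop}\label{hnn}
Suppose $G$ acts on a tree with exactly two orbits of edges, $Ge$ and $G\ov e$, whose members are given the signs $+1$ and $-1$ respectively. If every vertex is the origin of at least two edges of each sign, then the vertex stabilisers are open.
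\end{prop}

\begin{proof}
For a reduced path $p$ with signs $\epsilon_1,\ldots,\epsilon_n$, put
$$
c(p)=\sum_{i=1}^{n-2}\epsilon_i\epsilon_{i+1}\epsilon_{i+2}.
$$
Then $c$ is $G$-invariant and $c(\ov p)=-c(p)$. Cutting a path in two removes at most two summands. So, by cutting the sides of a geodesic triangle at their common vertex, we get
\begin{equation}\label{triangle}
\big|c[x,z]-c[x,y]-c[y,z]\big|\leqslant6.
\end{equation}
Let $q(g)=\lim_n\frac1n\,c[x,g^nx]$. For $x\in X_g$, this limit exists and is an integer: it is $0$ if $g$ is elliptic, and otherwise it is the sum of $\|g\|$ consecutive summands along the axis. By \eqref{triangle}, changing $x$ alters $c[x,g^nx]$ by a bounded amount, so every vertex gives the same limit. Clearly $q(g^k)=kq(g)$ for $k\in\Z$. Also, \eqref{triangle} gives $|q(g)-c[x,gx]|\leqslant6$, and hence $|q(fg)-q(f)-q(g)|\leqslant24$. By Lemma \ref{key} applied to $|q|$, the function $q$ vanishes near $1$.

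Fix a vertex $x$. Choose reduced paths $p_1,p_2,p_3$ of length two from $x$, with distinct first edges $e_1,e_2,e_3$ and with signs $(+,+)$, $(+,-)$, $(-,+)$ respectively. Then
\begin{equation}\label{four}
c(\ov p_1\cdot p_2)+c(\ov p_2\cdot p_3)+c(\ov p_3\cdot p_1)=2+2+0=4.
\end{equation}
A reduced path can be prolonged by an edge of either sign, so for $1\leqslant i,j\leqslant3$ we may fix $a_{ij}\in G$ such that $p_i\cdot a_{ij}\ov e_j$ is reduced.

Suppose $gx\neq x$. Pick $j$ such that neither $[x,gx]$ nor $[x,g\inv x]$ begins with $e_j$. Then $\ov e_j\cdot[x,gx]\cdot ge_j$ is reduced. Setting $g_i=a_{ij}ga_{ij}\inv$, we have
$$
[x,g_ix]=p_i\cdot a_{ij}\big(\ov e_j\cdot[x,gx]\cdot ge_j\big)\cdot g_i\ov p_i,
$$
as the right-hand side is reduced by the choice of $a_{ij}$. Now let $h=g_1g_2g_3$ and join the successive vertices $x,\,g_1x,\,g_1g_2x,\,hx,\,hg_1x,\ldots$ by geodesics. Around its junctions, the resulting path runs in turn through translates of $\ov p_1\cdot p_2$, $\ov p_2\cdot p_3$ and $\ov p_3\cdot p_1$. It is therefore reduced. For $g_3g_2g_1$, the same holds with the inverses of these three paths. Thus, by \eqref{four},
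$$
q(g_1g_2g_3)=\sum_{i=1}^3c[x,g_ix]+4,\qquad q(g_3g_2g_1)=\sum_{i=1}^3c[x,g_ix]-4.
$$
But the nine elements $a_{ij}$ do not depend on $g$, so both left-hand sides would vanish if $g$ were close enough to $1$. Hence $G_x$ contains a neighbourhood of $1$.
\end{proof}

\subsection{Proof of Theorem \ref{equiv}}
The new arguments are those for (3)$\saa$(4) and for the sufficiency of (OA). The remaining steps were already short and essentially follow \cite{rosendal}; the argument for (4)$\saa$(1) goes back to \cite[Proposition 5]{alperin2}.

\begin{proof}
Let $G$ act on $X$ and let $E$ be the set of elliptic elements.

\smallskip
(1)$\saa$(2): If $G_x$ is open, then $gx$ and $g^2x$ are locally constant functions of $g$, and by \eqref{formula} so is $\|g\|$. If $G$ fixes the end of a half-line $(x_n)$, there is a homomorphism $\pi\colon G\to\Z$ defined by $gx_n=x_{n+\pi(g)}$ for large $n$. Evaluating \eqref{formula} far along the half-line gives $\|g\|=|\pi(g)|$. By Lemma \ref{key} applied to $|\pi|$, the kernel of $\pi$ is open, so the amplitude is continuous.

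\smallskip
(2)$\saa$(3): The set $E$ is open and contains $1$.

\smallskip
(3)$\saa$(4): Let $E$ be comeagre in a non-empty open set $U$. Choose a non-empty open set $V$ and a neighbourhood $W$ of $1$ with $WV\subseteq U$. By Lemma \ref{meet}, we may assume that $X_f\cap X_g=\emptyset$ for some $f,g\in W$. Let $x$ be a vertex of their bridge. If $h$, $fh$ and $gh$ are elliptic, then $X_h$ meets both $X_f$ and $X_g$ by (T3), so $h$ fixes $x$. That is,
$$
E\cap f\inv E\cap g\inv E\subseteq G_x,
$$
and so $G_x$ is comeagre in $V$. Pettis' argument now shows that $G_x$ is open: for $k\in VV\inv$, both $G_x$ and $kG_x$ are comeagre in $V\cap kV\neq\emptyset$, so they meet by Baire's theorem, and $k\in G_x$.

\smallskip
(4)$\saa$(1): Let $H\subseteq E$ be an open subgroup. By (T4), we may assume that $H$ fixes an end $\xi$. If $G$ fixes $\xi$, we are done. Otherwise $g\xi\neq\xi$ for some $g$. The open subgroup $H\cap gHg\inv$ then fixes both ends, so it acts by translations on the line joining them. Its elements are elliptic, so it fixes this line pointwise.

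\smallskip
We turn to the last assertion. Assume that all actions of $G$ satisfy (1), and let $G=A*_CB$ be non-trivial. In the Bass--Serre tree, $A=G_x$, $B=G_y$ and $C=G_e$ for an edge $e$ from $x$ to $y$. The group $A$ permutes the $[A:C]\geqslant2$ edges with origin $x$ transitively, and therefore fixes no end. By (1), some vertex stabiliser is open, so one of the factors, say $A$, is open. For $b\in B\setminus C$, the open subgroup $A\cap bAb\inv$ fixes the geodesic $[x,bx]=e\cdot b\ov e$ and hence lies in $C$. Thus $C$, $A$ and $B$ are open.

Conversely, assume that $G$ has property (OA) and acts on a tree $X$. By Lemma \ref{meet}, we may suppose that $X_f\cap X_g=\emptyset$ for some $f,g\in G$. Let $e$ be an edge of their bridge, directed towards $X_g$. We prove (1) by showing that $G_e$ is open.

Call the edges in $Ge$ positive and those in $G\ov e$ negative, and contract all other edges. This gives a tree $Y$ on which $G$ acts without inversion. The edge $e$ keeps its stabiliser, and geodesics of $X$ map to geodesics of $Y$. By (T2), the geodesic from $o(e)$ to $g\,o(e)$ begins with $e$ and ends with $g\ov e$. Its image in $Y$ thus contains a positive edge followed by a negative one, and the vertex between them is the origin of two negative edges. Using $f$ and $\ov e$ instead, we find a vertex of $Y$ that is the origin of two positive edges. Since edges of the same sign form one orbit, it follows that, in $Y$, the vertex $u=o(e)$ is the origin of two positive edges and $v=t(e)$ is the origin of two negative edges. In particular, $G_u\neq G_e\neq G_v$.

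If $u$ and $v$ lie in different orbits, then (T5) gives a non-trivial decomposition $G=G_u*_{G_e}G_v$, and $G_e$ is open by (OA). Otherwise $G$ is transitive on the vertices of $Y$, and $G_e=G_u\cap G_v$ is open by Proposition \ref{hnn}.
\end{proof}

\section{Further results and related work}\label{further}
Dudley's equations have been combined with length functions many times, for instance in the dihedral theorem of \cite{rosendal}, by K. Slutsky \cite{slutsky} for free products, and by G. R. Conner and S. M. Corson \cite{conner}. Another close relative of Lemma \ref{key} is due to P.-E. Caprace and K. Fujiwara \cite[Theorem A.1]{caprace}, who used structure theory to show that integer-valued homogeneous quasimorphisms of locally compact groups are continuous. Counting quasimorphisms were constructed for amalgams and HNN extensions by Fujiwara \cite{fujiwara}. For general actions on trees, see the study of the median quasimorphisms of Monod and Shalom by A. Iozzi, C. Pagliantini and A. Sisto \cite{iozzi}. The device of intersecting $E$ with its translates already occurs in \cite{rosendal}, where it makes generic fixed trees meet an axis.

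Alperin \cite{alperin2} proved that locally compact groups have property (OA), and Rosendal conjectured the same for completely metrisable groups. We do not settle this conjecture. For completeness, we note that his partial result also needs no dihedral theorem. Apart from that simplification, the following deduction is his.

\begin{thm}[C. Rosendal \cite{rosendal}]
Suppose $G$ is completely metrisable and let $\D$ be the set of $g\in G$ for which $\langle g\rangle$ is finite or non-discrete. If $\D$ is dense in a non-empty open set, then $G$ has property (OA).
\end{thm}

\begin{proof}
Let $G$ act on a tree and let $g$ be hyperbolic. The centraliser $Z$ of $g$ is closed, hence completely metrisable. It acts on the axis of $g$ by translations and so fixes an end. By (1)$\saa$(2), the amplitude is continuous on $Z$. As $\|g^n\|\geqslant1$ for $n\neq0$, the group $\langle g\rangle$ is infinite and discrete. Thus all elements of $\D$ are elliptic.

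If $(V_k)$ is a countable basis of open neighbourhoods of $1$, then $\D=\bigcap_k\bigcup_{n\geqslant1}\{g\mid g^n\in V_k\}$. So $\D$ is a $G_\delta$ set and is comeagre in any open set in which it is dense. Every action of $G$ therefore satisfies (3), and Theorem \ref{equiv} applies.
\end{proof}

\end{document}
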